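# Optimal Bounds on Entropy Productions under Double Control Parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Markov jump processes controlled by both their energy levels and nonconservative driving forces, and determine how much dissipation the second control can save. For symmetric load sharing and prescribed initial and final distributions, the least entropy production under energy control alone is at most $K$ times that under double control. We prove that the optimal universal constant satisfies $1.146<K\le1.147$. The best previous bound was $4/3$. This gives a finite-time compensation inequality for the negative entropy production. For a prescribed time evolution, we also find the exact optimal constant for every load-sharing factor, which answers a question of van der Meer and Dechant.

## I. Introduction

The second law allows a system to be driven away from equilibrium only if enough entropy is produced elsewhere. Sohn [1] described this balance with two control parameters, $\Lambda=(\lambda,\rho)$, where $\lambda$ sets the equilibrium state and $\rho$ sets the driving forces. For a process that drives the system out of equilibrium, the decomposition of Ref. [1] gives

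$$\Delta S_{tot}=\Delta S_{neg}+\Delta S_c+\Delta S_a\ge0. \tag{1}$$

Here $\Delta S_{neg}\le0$ is the negative entropy production, $\Delta S_c$ is the compensating entropy production, and $\Delta S_a$ is the house-keeping part [2,3]. Relation (1) does not say how large the surplus must be in a finite time, or whether spending house-keeping heat can reduce it.

Remlein and Seifert [4] showed that, at fixed kinetic prefactors, the least dissipative protocol is in general nonconservative. Van der Meer and Dechant [5] bounded this advantage. They compared the entropy production rate $\sigma$ with the rate $\sigma_1$ of the conservative protocol having exactly the same time evolution, and proved

$$\sigma\ge\tfrac34\,\sigma_1\quad(\alpha=\tfrac12),\qquad \sigma\ge\sqrt{\alpha(1-\alpha)}\;\sigma_1\quad(0<\alpha\le\tfrac12), \tag{2}$$

where $\alpha$ is the smallest load-sharing factor. They showed that $3/4$ is optimal for this comparison, and noted that a conservative protocol following another route might do better. Their companion paper [6] treats the finite-time problem through a modified cost that lies within a factor of two of the entropy production.

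Our first purpose is to find the optimal constant when only the initial distribution, the final distribution and the duration are prescribed. We show that the factor $4/3$ from (2) can be replaced by $1.147$, but not by $1.146$. Our second purpose is to find the optimal form of the second inequality in (2), whose improvement is posed as an open problem in Ref. [5].

Several ingredients come from earlier work. Realizing a convex envelope by fast switching is classical in the calculus of variations [7]. Periodic driving was used to imitate nonconservative forces in Ref. [8]. The ring with one slow edge is taken from Ref. [5]. The argument for our second result adapts the analysis of selfish routing in Refs. [9,10].

## II. Entropy Productions

### A. Definitions and Assumptions

We consider a continuous-time Markov process on a finite connected graph and set $k_B=1$. Each edge is given an orientation $e=(j\to i)$. Its forward and backward rates are

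$$w_{ij}=\kappa_e e^{a_eA_e},\qquad w_{ji}=\kappa_e e^{-(1-a_e)A_e},\qquad A_e=\beta(E_j-E_i)+\rho_e. \tag{3}$$

The prefactors $\kappa_e>0$ and the load-sharing factors $a_e\in(0,1)$ are fixed. The control parameters are the energies $\lambda=(E_i)$ and the driving forces $\rho=(\rho_e)$. The rates thus factorize as $w=\epsilon(\lambda)\nu(\rho)$, as in Ref. [1], and $\epsilon$ satisfies detailed balance with respect to $p_i^{eq}\propto e^{-\beta E_i}$.

A *protocol* is a piecewise continuous schedule $\Lambda_t$, $0\le t\le T$, with finitely many jumps and finite one-sided limits. It is a *single-control* protocol if $\rho\equiv0$. Initial distributions are strictly positive, so $p(t)$ is strictly positive and piecewise $C^1$.

For a function $\varphi$ of the states, we write $(\nabla\varphi)_e=\varphi_i-\varphi_j$. A driving force of this form can be absorbed into the energies. Single control therefore covers all conservative protocols.

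### B. Entropy Production Rates

Let $x_e$ be half the thermodynamic force on an edge, and define

$$x_e=\tfrac12\ln\frac{w_{ij}p_j}{w_{ji}p_i},\qquad \omega_e=2\kappa_e\,p_i^{a_e}p_j^{1-a_e},\qquad g_a(x)=e^{(2a-1)x}\sinh x .$$

The current $J_e=w_{ij}p_j-w_{ji}p_i$, the master equation and the total entropy production rate become

$$J_e=\omega_e g_{a_e}(x_e),\qquad \dot p=\nabla^{\mathsf T}J,\qquad \sigma\equiv\dot S_{tot}=2\sum_eJ_ex_e. \tag{4}$$

With $\theta_i=\ln[p_i^{eq}(\lambda)/p_i^{st}(\Lambda)]$, where $p^{st}$ is the steady state, the decomposition of Ref. [1] reads $\sigma=\dot S_\epsilon+\dot S_\nu$, with

$$\dot S_\epsilon=-\sum_i\dot p_i\ln\frac{p_i}{p_i^{eq}},\qquad \dot S_\nu=\sum_eJ_e\rho_e=\dot S_c+\dot S_a,\qquad \dot S_c=-\sum_i\dot p_i\theta_i. \tag{5}$$

The negative entropy production $\Delta S_{neg}$ is the change of $\sum_ip_i\theta_i$.

### C. Minimal Entropy Productions

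For every positive distribution $p$ and every velocity $b$ with $\sum_ib_i=0$, exactly one conservative force $x=\nabla\varphi$ gives $\dot p=b$. We denote its entropy production rate by $\sigma_1(p,b)$. This function is continuous. Every positive, piecewise $C^1$ curve $p(t)$ is generated by a single-control protocol, at the cost $\int\sigma_1(p,\dot p)\,dt$. These facts are reviewed in **Appendix A**.

Let $\Sigma_1(p,q,T)$ be the infimum of $\Delta S_{tot}$ over single-control protocols taking $p$ to $q\ne p$ in time $T$. Let $\Sigma_2(p,q,T)$ be the infimum over all protocols. For $a_e=1/2$ we have $0<\Sigma_2\le\Sigma_1<\infty$ (Appendix A), and we define

$$K\equiv\sup\frac{\Sigma_1(p,q,T)}{\Sigma_2(p,q,T)}. \tag{6}$$

The supremum runs over all graphs, prefactors, positive distributions and durations.

## III. The Second Law under Double Control

### A. Prescribed Initial and Final Distributions

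Let $a_e=1/2$ on every edge. Our main result is

$$\boxed{\,1.146<K\le1.147\,.} \tag{7}$$

The upper bound holds in a stronger form. *For every protocol, with evolution $p(t)$ and entropy production $\Delta S_{tot}$, and for every $\eta>0$, there is a single-control protocol whose evolution $\tilde p(t)$ has exactly the same endpoints and satisfies*

$$\sup_{0\le t\le T}\|\tilde p(t)-p(t)\|_1\le\eta,\qquad \Delta\tilde S_{tot}\le1.147\,\Delta S_{tot}+\eta. \tag{8}$$

By (2), reproducing an evolution exactly can cost a factor arbitrarily close to $4/3$. By (8), any positive tolerance lowers this factor to $1.147$. The reason is that $\sigma_1(p,b)$ need not be convex in $b$. Alternating between several energy landscapes can then give the same mean velocity at a lower cost.

Relation (8) is proved in **Appendix B**. The lower bound in (7) is proved in **Appendix C**. It applies to all single-control protocols, however fast they switch and whichever route they take.

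### B. Negative and Compensating Entropy Productions

Consider the out-of-equilibrium processes of Ref. [1]. The parameter $\lambda$ is fixed, the initial state is $p^{eq}$ with $\rho_0=0$, and the final state is $q=p^{st}(\Lambda_T)\neq p^{eq}$. We do not assume that the system is stationary at intermediate times. Integrating (5) gives

$$\Delta S_\epsilon=\Delta S_{neg}=-D(q\,|\,p^{eq}),$$

where $D$ is the Kullback–Leibler divergence. Since $\Delta S_{tot}\ge\Sigma_2\ge\Sigma_1/K$, relation (1) is strengthened to

$$\Delta S_c+\Delta S_a\;\ge\;-\Delta S_{neg}+0.871\,\Sigma_1(p^{eq},q,T). \tag{9}$$

The last term is strictly positive. The house-keeping rate vanishes exactly when the rates satisfy detailed balance. Hence $\Sigma_1$ is the least surplus $\Delta S_c+\Delta S_{neg}$ attainable without house-keeping heat.

The coefficient $0.871$ cannot be replaced by $0.873$, because $0.873>1/1.146$ and the process in Appendix C is of the present type. It starts in equilibrium and keeps $\lambda$ fixed. Its final state is made stationary by switching to $\rho_T=\nabla\ln(q/p^{eq})$ at time $T$, which adds nothing to $\Delta S_{tot}$.

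### C. Prescribed Time Evolution and General Load Sharing

Now let $a_e\in[\alpha,1-\alpha]$ with $0<\alpha\le1/2$. Our second result is

$$\boxed{\,\sigma\ge r(\alpha)\,\sigma_1(p,\dot p),\qquad r(\alpha)=1-\sup_{0<x<y}\frac{(y-x)\,g_\alpha(x)}{y\,g_\alpha(y)}\,.} \tag{10}$$

*The constant $r(\alpha)$ is optimal for every $\alpha$.* It satisfies

$$r(\tfrac12)=\tfrac34,\qquad r(\alpha)\sim\sqrt{2\alpha\ln(1/\alpha)}\quad(\alpha\to0). \tag{11}$$

The value at $\alpha=1/2$ is that of Ref. [5]. As $\alpha\to0$, the optimal constant exceeds the general one in (2) by an unbounded factor. The proofs are in **Appendix D**.

Relation (10) also bounds the two parts of (5). Moving a gradient between $\lambda$ and $\rho$ leaves the rates unchanged, and exactly one such choice makes $\epsilon$ alone generate the actual velocity $\dot p$. With this choice $\dot S_\epsilon=\sigma_1$, so

$$\dot S_\epsilon\ge0,\qquad \dot S_\nu\ge-[1-r(\alpha)]\,\dot S_\epsilon. \tag{12}$$

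The second law alone gives only $\dot S_\nu\ge-\dot S_\epsilon$.

## IV. Conclusions and Discussions

### A. House-Keeping and Total Entropy Productions

House-keeping heat can lower the total cost of producing a given negative entropy in a given time. For symmetric load sharing, the saving in $\Delta S_{tot}$ is always less than $12.9\%$, and it exceeds $12.7\%$ in some networks. The previous bound allowed $25\%$. The result holds for any number of states, any topology and any distance from equilibrium.

### B. Discussions

We have located $K$ in an interval of width $10^{-3}$, but we have no closed form for it. The construction behind (8) uses bounded energies, but its switching frequency may have to be large. With limited bandwidth, the second control parameter may save more.

For asymmetric load sharing, integrating (10) gives (9) with $r(\alpha)$ in place of $0.871$. This constant is optimal for a prescribed evolution. The optimal constant for prescribed endpoints remains open when $\alpha<1/2$.

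## Appendix A. Brief Review of Conservative Driving

The existence and uniqueness of the conservative force are known (see Refs. [5,6]), and we recall the argument. Let $G_a'=g_a$. Since $g_a(x)=\frac12(e^{2ax}-e^{-2(1-a)x})$, the function $G_a$ has a positive second derivative and grows superlinearly in both directions. On a connected graph, the function

$$\varphi\mapsto\sum_e\omega_eG_{a_e}\big((\nabla\varphi)_e\big)-\varphi\cdot b$$

therefore has a unique critical point up to an additive constant. The critical-point equation is $\nabla^{\mathsf T}J=b$ with $x=\nabla\varphi$.

By the implicit function theorem, $\nabla\varphi$ and $\sigma_1$ are smooth in $(p,b)$. The energies $\beta E_i=-2\varphi_i-\ln p_i$ realize this force. Applying this at each time generates any positive, piecewise $C^1$ curve. In particular, $\Sigma_1<\infty$.

We also need an elementary speed limit for $a_e=1/2$. For every $z>0$ we have $|\sinh x|\le\sinh z+z^{-1}x\sinh x$. Together with $\omega_e\le\kappa_e$ and $\|\dot p\|_1\le2\sum_e|J_e|$, this gives

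$$\int_0^T\|\dot p\|_1\,dt\le2T\sinh z\sum_e\kappa_e+\frac{\Delta S_{tot}}{z}. \tag{A1}$$

Taking $z$ small shows that $\Sigma_2>0$ whenever $q\ne p$.

## Appendix B. Upper Bound

In this appendix $a_e=1/2$ and $C=1.147$.

### 1. A scalar inequality

Define $h(v)=\max_{x\in\mathbb R}(v-x)\sinh x$, and set

$$(s_1,s_2,s_3)=(0.635,\ 0.975,\ 1.1),\qquad (c_1,c_2,c_3)=(0.3377,\ 0.0365,\ 10^{-6}).$$

We claim that

$$\sum_{k=1}^3c_k\,v\sinh(s_kv)\ge h(v)\qquad\text{for all real }v. \tag{B1}$$

Both sides are even, so let $v\ge0$. The maximum defining $h$ is then attained in $[0,v]$.

**The range $0\le v\le3$.** Expanding $\sinh x$ and maximizing each term separately gives

$$h(v)\le\sum_{n\ \mathrm{odd}}\ell_n\frac{v^{n+1}}{n!},\qquad \ell_n=\max_{0\le u\le1}u^n(1-u)=\frac{n^n}{(n+1)^{n+1}}.$$

The left side of (B1) is at least the same series with $\ell_n$ replaced by $m_n=c_1s_1^n+c_2s_2^n$. The first coefficients are:

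| $n$ | $m_n$ | $\ell_n$ |
|---|---|---|
| 1 | 0.250027 | 0.250000 |
| 3 | 0.120298 | 0.105469 |
| 5 | 0.067026 | 0.066980 |

For $n\ge7$ we have $\ell_n\le\ell_7<0.05$. Also $\sum_{n\ge7,\ \mathrm{odd}}3^{n-3}/n!<0.02$. The difference of the two sides of (B1) is therefore at least

$$v^4\left(\frac{0.0148}{6}-0.05\times0.02\right)\ge0.$$

**The range $v\ge3$.** We have $h(v)\le\max_x(v-x)e^x/2=e^{v-1}/2$. It thus suffices to show $\sum_ke^{L_k(v)}\ge1$, where

$$L_k(v)=\ln\!\big[2c_kv\,e^{1-v}\sinh(s_kv)\big]=\ln(c_kv)+1-(1-s_k)v+\ln(1-e^{-2s_kv}).$$

Each $L_k$ is concave. For $\gamma\in[0,1]$, the weighted arithmetic–geometric mean inequality gives

$$\ln(e^{L_1}+e^{L_2})\ge R_\gamma(v)\equiv\gamma L_1+(1-\gamma)L_2-\gamma\ln\gamma-(1-\gamma)\ln(1-\gamma).$$

Since $R_\gamma$ is concave, it is positive on an interval if it is positive at both ends. To four decimals, the required values are:

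| $v$ | 3 | 7 | 9.5 | 12 | 15 | 85 |
|---|---|---|---|---|---|---|
| $L_1$ | −0.1044 | −0.6948 | −1.3018 | −1.9807 | −2.8525 | not needed |
| $L_2$ | −1.2897 | −0.5395 | −0.2967 | −0.1255 | 0.0226 | 0.0072 |

They give the following lower bounds:

| Interval | $\gamma$ | $R_\gamma$ at left end | $R_\gamma$ at right end |
|---|---|---|---|
| $[3,7]$ | 0.6 | > 0.094 | > 0.040 |
| $[7,9.5]$ | 0.3 | > 0.024 | > 0.012 |
| $[9.5,12]$ | 0.2 | > 0.002 | > 0.003 |
| $[12,15]$ | 0.1 | > 0.013 | > 0.060 |
| $[15,85]$ | 0 | > 0.022 | > 0.007 |

Finally, $e^{L_3}=e\,c_3v\,(e^{0.1v}-e^{-2.1v})$ is increasing and $L_3(85)>0.12$. This covers $v\ge85$ and proves (B1).

Now put $\mu_k=c_k/(1-s_k/C)$ for $k=1,2,3$. Then

$$\mu_1+\mu_2+\mu_3<0.75653+0.24341+0.00003<1.$$

Assign the remaining weight $\mu_0$ to $s_0=0$. The $\mu_k$ form a probability distribution, and (B1) becomes

$$\sum_{k=0}^3\mu_k\Big(1-\frac{s_k}{C}\Big)v\sinh(s_kv)\ge(v-x)\sinh x\qquad\text{for all real }v,x. \tag{B2}$$

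### 2. The convex envelope of $\sigma_1$

Fix $p$ and arbitrary half-forces $x_e$, with velocity $b$ and entropy production rate $\sigma$. On the space of velocities, define

$$\hat\sigma(b')=\inf\Big\{\sum_l\tau_l\,\sigma_1(p,b_l):\ \tau_l\ge0,\ \sum_l\tau_l=1,\ \sum_l\tau_lb_l=b'\Big\},$$

where the sums are finite. This function is finite and convex, so it has a subgradient at $b$, which we write as $2C\psi$. For every velocity $b'$,

$$\sigma_1(p,b')\ge\hat\sigma(b')\ge\hat\sigma(b)+2C\,\psi\cdot(b'-b). \tag{B3}$$

Put $v=\nabla\psi$, and let $b'$ be the velocity generated by the conservative half-force $s_kv$. By (4),

$$\psi\cdot b=\sum_e\omega_ev_e\sinh x_e,\qquad \psi\cdot b'=\sum_e\omega_ev_e\sinh(s_kv_e),\qquad \sigma_1(p,b')=2s_k\,\psi\cdot b'.$$

Thus (B3) gives, for each $k$,

$$\hat\sigma(b)\le2C\sum_e\omega_e\Big[v_e\sinh x_e-\Big(1-\frac{s_k}{C}\Big)v_e\sinh(s_kv_e)\Big].$$

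Averaging with the weights $\mu_k$ and applying (B2) on each edge, we obtain

$$\hat\sigma(b)\le2C\sum_e\omega_ex_e\sinh x_e=C\sigma. \tag{B4}$$

### 3. Construction of the protocol

Fix a protocol and $\eta>0$. We treat each closed interval between its jumps separately, using one-sided limits at the ends.

By (B4), at each time $t_0$ there are finitely many weights $\tau_l$ and velocities $d_l$, with $\sum_l\tau_l=1$ and $\sum_l\tau_ld_l=0$, such that

$$\sum_l\tau_l\,\sigma_1\big(p(t),\dot p(t)+d_l\big)<C\sigma(t)+\frac{\eta}{2T} \tag{B5}$$

holds at $t=t_0$. By continuity, the same $\tau_l$ and $d_l$ satisfy (B5) near $t_0$. By compactness, $[0,T]$ splits into finitely many intervals on each of which one such choice works.

Divide one of these intervals $I$ into $m$ equal periods. Let $\zeta_m(t)$ start at zero and have slope $d_l$ during a fraction $\tau_l$ of each period. Then $\zeta_m$ vanishes at the end of every period, and $\sup_t\|\zeta_m\|_1=O(1/m)$.

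For large $m$, the curve $\tilde p=p+\zeta_m$ is positive and stays within $\eta$ of $p$. By Appendix A it is generated by a single-control protocol. Since $\sigma_1$ is uniformly continuous on compact sets, the cost of this protocol satisfies

$$\int_I\sigma_1(p+\zeta_m,\dot p+\dot\zeta_m)\,dt\;\longrightarrow\;\int_I\sum_l\tau_l\,\sigma_1(p,\dot p+d_l)\,dt\qquad(m\to\infty).$$

The curves on successive intervals join continuously. Summing over the intervals and using (B5) proves (8). Letting $\eta\to0$ and taking the infimum over protocols gives $\Sigma_1\le1.147\,\Sigma_2$.

## Appendix C. Lower Bound

### 1. The network and a double-control protocol

Take a ring with states $0,\dots,n$. It consists of a chain of $n$ edges $(i-1\to i)$ and a direct edge $(0\to n)$. Let $a_e=1/2$ and $E_i=0$, and let $p(0)$ be the uniform equilibrium distribution. Choose the prefactors so that, at $p(0)$,

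$$\omega_e=n\ \text{ on the chain},\qquad \omega_d=126.5\,e^{-12}\ \text{ on the direct edge}.$$

Set $\psi_i=12\,i/n$.

Apply the constant driving forces $\rho_e=21/(2n)$ on the chain and $\rho_d=19$ on the direct edge. The initial half-forces are $21/(4n)$ and $19/2$, and the initial currents are

$$j_n=n\sinh\frac{21}{4n},\qquad j=\omega_d\sinh\frac{19}{2}=5.1918\ldots$$

Let $q_T$ be the distribution reached at time $T$. As $T\to0$ at fixed $n$,

$$\psi\cdot\big(q_T-p(0)\big)=12(j_n+j)T+o(T),\qquad \tfrac12\Sigma_2\le\big(\tfrac{21}{4}j_n+\tfrac{19}{2}j\big)T+o(T). \tag{C1}$$

### 2. An inequality for all conservative forces

By (4), every conservative force satisfies

$$\psi\cdot\dot p-\tfrac12\sigma\le M(\omega)\equiv\sup_{x=\nabla\varphi}\sum_e\omega_e\big((\nabla\psi)_e-x_e\big)\sinh x_e. \tag{C2}$$

We show that at the initial weights

$$M\le37.19+\delta_n,\qquad \delta_n=12n\Big(\sinh\frac{12}{n}-\frac{12}{n}\Big)=O(n^{-2}). \tag{C3}$$

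For a conservative force, the half-force on the direct edge is $X=\sum_{\rm chain}x_e$. Put $u=12/n$. The product $(u-x)(\sinh x-x)$ is nonpositive outside $[0,u]$, and at most $u(\sinh u-u)$ inside. The chain therefore contributes at most

$$n\sum_{\rm chain}(u-x_e)x_e+\delta_n\le12X-X^2+\delta_n,$$

by the Cauchy–Schwarz inequality. It remains to prove

$$(12-X)(X+\omega_d\sinh X)\le37.19. \tag{C4}$$

The left side is nonpositive unless $0<X<12$. In that range, put $z=12-X$ and use $\sinh X\le e^X/2$. Then (C4) follows if

$$U(z)\equiv e^z\Big(\frac{37.19}{z}+z-12\Big)\ge63.25\qquad(z>0).$$

The function $U$ diverges at $0$ and at $\infty$. Its derivative has the sign of the cubic $P(z)=z^3-11z^2+37.19(z-1)$, and

$$P(1)=-10,\qquad P(1.808)=0.0021\ldots,\qquad P(5)=-1.24,\qquad P(5.34)=0.0063\ldots$$

Hence $U$ has exactly two local minima, one in $(1,1.808)$ and one in $(5,5.34)$.

At a zero of $P$ we have $U=V$, where $V(z)=e^z(12-2z)/(z-1)$. Its logarithmic derivative is $1-(6-z)^{-1}-(z-1)^{-1}$, which is negative on $(1,2)$ and on $(5,6)$. The two minima of $U$ therefore exceed $V(1.808)>63.27$ and $V(5.34)>63.41$, respectively. This proves (C4) and (C3).

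### 3. Comparison in finite time

Fix $n$. By (C1) and Appendix B, $\Sigma_1=O(T)$. We therefore need only consider single-control protocols from $p(0)$ to $q_T$ with $\Delta S_{tot}\le cT$, for a constant $c$ independent of $T$. By (A1) with $z=1$, all of them stay within $O(T)$ of $p(0)$, uniformly in the protocol.

The function $M(\omega)$ is a supremum of linear functions, and $0\le M(\omega)\le\sum_e\omega_eh((\nabla\psi)_e)$. It is thus convex and finite for positive weights, and hence continuous there. Integrating (C2) and using (C1) and (C3) gives

$$\tfrac12\Sigma_1\ge\big[12(j_n+j)-37.19-\delta_n\big]T-o(T).$$

We divide by the bound on $\Sigma_2$ in (C1), let $T\to0$, and then let $n\to\infty$. Since $j_n\to21/4$,

$$K\ge\frac{25.81+12j}{27.5625+9.5j}.$$

The right side exceeds $1.146$ exactly when $1.113\,j>5.776625$. This holds because $j>5.191$, which completes the proof of (7). The inequality is strict, so $\Sigma_1/\Sigma_2>1.146$ already for some finite $n$ and some $T>0$.

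## Appendix D. General Load Sharing

### 1. The inequality

Let $x$ be the actual half-force, and let $y=\nabla\varphi$ be the conservative one with the same velocity. Then $2\sum_eJ_ey_e=2\varphi\cdot\dot p=\sigma_1$. For the choice of $\lambda$ in Sec. III C, this sum is $\dot S_\epsilon$. Subtracting (4) gives

$$\sigma_1-\sigma=2\sum_e\omega_e(y_e-x_e)\,g_{a_e}(x_e). \tag{D1}$$

A term of this sum is positive only if $x_e$ lies strictly between $0$ and $y_e$. For $0<x<y$, the ratio

$$\frac{g_a(x)}{g_a(y)}=e^{-(2a-1)(y-x)}\,\frac{\sinh x}{\sinh y}$$

decreases with $a$, so it is largest at $a=\alpha$. The case $y<x<0$ reduces to this one through $g_a(-x)=-g_{1-a}(x)$. On every edge, therefore,

$$(y_e-x_e)\,g_{a_e}(x_e)\le[1-r(\alpha)]\,y_e\,g_{a_e}(y_e).$$

Inserting this in (D1) gives $\sigma_1-\sigma\le[1-r(\alpha)]\sigma_1$. This proves (10) and (12).

### 2. Optimality

Fix $0<x<y$ and write $g=g_\alpha$. Take the ring of Appendix C with uniform $p$ and $a_e=\alpha$. Choose the prefactors so that $\omega_e=1$ on the chain and $\omega_d=1/[n\,g(ny)]$.

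The half-forces $y$ on the chain and $ny$ on the direct edge are conservative. They carry the total current $I=g(y)+1/n$ from state $0$ to state $n$, at the rate $\sigma_1=2nyI$.

The same velocity is produced by the half-force $x$ on the chain and the current $j=I-g(x)$ on the direct edge. The half-force $X$ on that edge then solves $g(X)=nj\,g(ny)$, where $nj>1$. Since $g(Y+d)\ge e^{2\alpha d}g(Y)$ for $Y,d\ge0$,

$$ny\le X\le ny+\frac{\ln(nj)}{2\alpha}.$$

As $n\to\infty$, we obtain

$$\frac{\sigma}{\sigma_1}=\frac{nx\,g(x)+Xj}{nyI}\;\longrightarrow\;1-\frac{(y-x)\,g(x)}{y\,g(y)}.$$

The infimum of the right side is $r(\alpha)$, so no larger constant is possible in (10).

### 3. Limiting values

For $\alpha=1/2$, we have $\sinh x/\sinh y\le x/y$, with asymptotic equality as $y\to0$. The supremum in (10) is therefore $\max_{0<u<1}u(1-u)=1/4$.

For general $\alpha$, the substitution $f=2x$, $d=2(y-x)$ gives

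$$\frac1{1-r(\alpha)}=\inf_{f,d>0}Q,\qquad Q=\Big(1+\frac fd\Big)\,e^{\alpha d}\,\Big(1+\frac{1-e^{-d}}{e^f-1}\Big).$$

Let $\alpha\to0$ and put $L=\frac12\ln(1/\alpha)$. The choice $f=L$, $d=\sqrt{L/\alpha}$ gives $Q-1=(2+o(1))\sqrt{\alpha L}$.

For the converse, it suffices to consider pairs with $Q-1\le3\sqrt{\alpha L}$. Every pair satisfies

$$Q-1\ge\frac fd+\alpha d+\frac{1-e^{-d}}{e^f-1}.$$

For small $\alpha$, the first term forces $f\le d$. The third term is then at least $e^{-f}$, so $e^{-f}\le3\sqrt{\alpha L}$ and $f\ge(1-o(1))L$. The first two terms now give

$$Q-1\ge2\sqrt{\alpha f}\ge(2-o(1))\sqrt{\alpha L}.$$

Hence $r(\alpha)\sim2\sqrt{\alpha L}=\sqrt{2\alpha\ln(1/\alpha)}$, which proves (11).
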